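\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\newcommand{\car}{\curvearrowright}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

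\begin{document}

\title[Solid ergodicity beyond malnormality]{Solid ergodicity for coinduced actions beyond malnormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drimbe proved that coinduction from $\Sigma$ to $\Gamma$ preserves solid ergodicity when $\Sigma\cap g\Sigma g^{-1}$ is amenable for all $g\in\Gamma\setminus\Sigma$. We give a necessary and sufficient condition that applies to every inclusion of countable groups: the action $\Gamma\car X$ coinduced from $\Sigma\car X_0$ is solid if and only if $\Sigma\car X_0$ and all the actions $\Sigma\cap g\Sigma g^{-1}\car X$, $g\notin\Sigma$, are solid. When $\Sigma$ has finite height, or $\Sigma\car X_0$ is tempered, solidity can be tested on finitely many coordinates at a time. For instance, coinducing $SL_2(\Z)\car\T^2$ to any countable group gives a solidly ergodic action. We also prove a converse to Drimbe's theorem: as soon as one of the above intersections contains $\mathbb F_2$, some free solidly ergodic action of $\Sigma$ has a coinduced action that is not solidly ergodic.
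\end{abstract}

\maketitle

\section{Introduction}

A countable probability measure preserving (p.m.p.) equivalence relation is {\it solidly ergodic} if each of its subequivalence relations splits into an amenable part and countably many non-amenable ergodic parts \cite[Definition 5.4]{Ga10}. The property grew out of N. Ozawa's work on solid von Neumann algebras \cite{Oz03,Oz04}. It was established for all Bernoulli actions by I. Chifan and A. Ioana \cite{CI08}, for $SL_2(\Z)\car\T^2$ by Ozawa \cite{Oz08}, and for a large class of Gaussian actions by R. Boutonnet \cite{Bo12}; see \cite{Ma16} for type III examples. In this paper we study the following question: when does solid ergodicity survive coinduction?

\begin{definition}\label{def}
Given countable groups $\Sigma<\Gamma$, put $I=\Gamma/\Sigma$ and choose a representative $\phi(i)$ of each coset $i$, with $\phi(\Sigma)=e$. Set $c(g,i)=\phi(gi)^{-1}g\phi(i)\in\Sigma$. The action {\it coinduced} from a p.m.p. action $\Sigma\car(X_0,\mu_0)$ is the action of $\Gamma$ on $(X,\mu)=(X_0,\mu_0)^I$ given by
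$$(gx)_{gi}=c(g,i)x_i.$$
For $F\subset I$, the group $\Gamma_F=\bigcap_{g\Sigma\in F}g\Sigma g^{-1}$ fixes $F$ pointwise and hence acts diagonally on $X_0^F$.
\end{definition}

In order to include non-free actions, we follow \cite{CH08} and call a p.m.p. action $\Gamma\car X$ {\it solid} if $Q'\cap p(L^\infty(X)\rtimes\Gamma)p$ is amenable for every projection $p\in L^\infty(X)$ and every diffuse von Neumann subalgebra $Q\subset L^\infty(X)p$. A free action is solid exactly when its orbit equivalence relation is solidly ergodic \cite[Proposition 6]{CI08}.

D. Drimbe proved in \cite[Theorem A]{Dr20} that coinduction preserves solidity\footnote{That theorem is phrased for orbit equivalence relations, but its proof works with crossed products, and for non-free actions it has to be read this way. Indeed, the trivial action of $\mathbb F_2$ on $[0,1]$ has a trivial orbit relation, while its coinduction to $\mathbb F_2*\Z$ is free and not solid.} whenever
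\begin{equation}\label{malnormal}
\Sigma\cap g\Sigma g^{-1}\text{ is amenable for all }g\in\Gamma\setminus\Sigma.
\end{equation}
To our knowledge this has remained the most general result of its kind. Its von Neumann algebraic companion \cite[Theorem C]{Dr20} was recently used to produce non-biexact groups with solid group factors \cite{Wa26}. Our first result is an exact criterion with no assumption on the groups or on the action.

\begin{main}\label{A}
Let $\Sigma<\Gamma$ be any countable groups, let $\Sigma\car X_0$ be any p.m.p. action, and let $\Gamma\car X$ be the coinduced action. The following are equivalent.
\begin{enumerate}
\item $\Gamma\car X$ is solid.
\item The restriction $\Sigma\car X$ is solid.
\item $\Sigma\car X_0$ is solid, and $\Sigma\cap g\Sigma g^{-1}\car X$ is solid for every $g\in\Gamma\setminus\Sigma$.
\end{enumerate}
\end{main}

Actions of amenable groups are solid, so Theorem \ref{A} contains Drimbe's theorem. In two broad situations the criterion reduces to finite products of copies of $X_0$. Recall that a unitary representation is {\it tempered} if it is weakly contained in the regular one.

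\begin{main}\label{B}
In the setting of Theorem \ref{A}, assume one of the following.
\begin{enumerate}
\item[(i)] Every infinite subset of $\Gamma/\Sigma$ contains a finite set $F$ with $\Gamma_F$ amenable.
\item[(ii)] Some tensor power of the Koopman representation of $\Sigma$ on $L^2(X_0)\ominus\mathbb C1$ is tempered.
\end{enumerate}
Then $\Gamma\car X$ is solid if and only if $\Gamma_F\car X_0^F$ is solid for every finite non-empty $F\subset\Gamma/\Sigma$.
\end{main}

Condition (ii) puts no restriction on the inclusion $\Sigma<\Gamma$. It has the following consequence for Ozawa's example.

\begin{mcor}\label{C}
Let $\Sigma<SL_2(\Z)$ and let $\Gamma$ be any countable group containing $\Sigma$. Then the coinduced action $\Gamma\car(\T^2)^{\Gamma/\Sigma}$ is free and its orbit equivalence relation is solidly ergodic.
\end{mcor}

\begin{example}\leavevmode
\begin{enumerate}
\item[(a)] Corollary \ref{C} applies to $SL_2(\Z)<SL_2(\mathbb Q)$, where every intersection in \eqref{malnormal} has finite index in $\Sigma$, and to $SL_2(\Z)<SL_n(\Z)$.
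\item[(b)] Condition (i) holds if $\Sigma$ has finite index. It also holds if $\Sigma$ has finite height, as do quasiconvex subgroups of hyperbolic groups \cite{GMRS98}.
\item[(c)] Some assumption is needed in Theorem \ref{B}. Take $\Sigma$ non-amenable, $\Gamma=\Sigma\times\Z$, and let $X_0$ be the disjoint union of two Bernoulli actions. Each $\Sigma\car X_0^F$ is a finite union of Bernoulli actions, hence solid. However, $\Sigma$ acts trivially on the non-atomic quotient $\{0,1\}^{\Z}$ of $X$.
\end{enumerate}
\end{example}

One might hope that the second half of condition (3) in Theorem \ref{A} is automatic, at least when $\Sigma$ has finite index or finite height. This is false. In the presence of free subgroups, no weakening of \eqref{malnormal} works for all solid actions at once.

\begin{main}\label{D}
Let $\Sigma<\Gamma$ be countable groups such that $\Sigma\cap g\Sigma g^{-1}$ contains $\mathbb F_2$ for some $g\in\Gamma\setminus\Sigma$. Then $\Sigma$ has a free solid p.m.p. action whose coinduced action is free and not solid.

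Consequently, suppose that every non-amenable subgroup of $\Sigma$ contains $\mathbb F_2$, as is the case if $\Sigma$ is linear or hyperbolic. Then, for any countable $\Gamma>\Sigma$, coinduction from $\Sigma$ to $\Gamma$ preserves solid ergodicity of free actions if and only if \eqref{malnormal} holds.
\end{main}

\begin{remark}
The action constructed for Theorem \ref{D} is a disjoint union of two actions. For $\mathbb F_2<\mathbb F_2\times\Z/2\Z$ we also obtain an ergodic example, namely a free ergodic solid action of $\mathbb F_2$ whose diagonal square is not solid (Remark \ref{ergodic}). We do not know whether ergodic examples exist for all the pairs in Theorem \ref{D}. We also leave open the converse for pairs that violate \eqref{malnormal} only through non-amenable groups without free subgroups.
\end{remark}

Let us comment on the proofs. As in \cite{CI08,Dr20}, the positive results rest on S. Popa's spectral gap principle \cite{Po06}, followed by a localization to finitely many coordinates in the spirit of \cite{Io06}. In those papers the gap comes from amenability of stabilizers in the group. Here we only ask that the stabilizers be amenable {\it inside the subrelation under study}, and we work with groupoids so that the argument can be iterated. Condition (ii) is modelled on Boutonnet's hypothesis in \cite{Bo12}.

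For Theorem \ref{D} we apply the method of J. Bourgain and A. Gamburd \cite{BG08}, with P. Varj\'u's flattening theorem \cite{Va10}, to random walks on subrelations of two profinite actions of $\mathbb F_2$. We then carry these actions over to $\Sigma$ by coinducing along percolation clusters, a construction that goes back to \cite{GL07,Ep07}. The two percolations are sparse enough for each action to be solid, whatever $\Sigma$ is, and dense enough for their intersection to be supercritical.

{\bf Organization of the paper.} Section 2 collects the facts on groupoids that we need. Section 3 contains the rigidity theorem, from which Theorems \ref{A} and \ref{B} and Corollary \ref{C} are derived in Section 4. Theorem \ref{D} is proved in Section 5.

\section{Preliminaries}

\subsection{Terminology}
All measure spaces are standard, all sets and maps are measurable, and null sets are ignored. We write $L^2_0(X)=L^2(X)\ominus\mathbb C1$, and $u_g$ for the Koopman operators of an action.

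A {\it groupoid} is a discrete measured groupoid $\cG$ with source map $s$, range map $r$, and an invariant measure $\nu$ on its unit space $Y$. The measure is finite, except for the groupoids $\cG\ltimes I$ below with $I$ a countable set. Subgroupoids may have smaller unit spaces, and $\cG|_U$ is the restriction to $U\subset Y$. The {\it full group} $[\cG]$ consists of the sections $\psi:Y\to\cG$ of $s$ for which $r\circ\psi$ is bijective. Countably many of them, say $\psi_1,\psi_2,\dots$, cover $\cG$. The finite measure $\tilde\nu=\sum_n2^{-n}(\psi_n)_*\nu$ lies in the canonical measure class of $\cG$ and satisfies $s_*\tilde\nu=\nu$. Convergence in measure on $\cG$ refers to any finite measure in this class.

An {\it action} of $\cG$ on a measure space $Z$ is a cocycle from $\cG$ to the group of measure preserving transformations of $Z$. It defines a groupoid $\cG\ltimes Z$ over $Y\times Z$, in which $(\gamma,z)$ is an arrow from $(s\gamma,z)$ to $(r\gamma,\gamma z)$. A group is viewed as a groupoid over one point. We use the following standard facts, see \cite[Chapters 5 and 6]{AR00} and \cite{CFW81}.
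\begin{enumerate}
\item[(G1)] $\cG$ is amenable if and only if its von Neumann algebra $L(\cG)$ is amenable, that is, injective. Amenable equivalence relations are hyperfinite.
\item[(G2)] Amenability passes to subgroupoids, to countable increasing unions, and from $\cG$ to $\cG\ltimes Z$. If $Z$ is a probability space, it also passes from $\cG\ltimes Z$ to $\cG$.
\item[(G3)] If $Y=\bigcup_nU_n$ and every $\cG|_{U_n}$ is amenable, then $\cG$ is amenable.
\end{enumerate}

We call $\cG$ {\it nowhere amenable} if $\cG|_U$ is non-amenable for every non-null $U$. By (G3), every non-amenable groupoid has a nowhere amenable restriction to a non-null set. Note also that if a homomorphism from $\cG$ to a finite group $G$ has amenable kernel, then $\cG$ is amenable. Indeed, $\cG\ltimes G$ is amenable by (G3), and (G2) applies.

\subsection{Solid groupoids}
A function $q:U\to\T$ on a non-null set $U\subset Y$ is {\it diffuse} if all its fibers are null. We extend it by zero outside $U$ and put
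$$\cG(q)=\{\gamma\in\cG|_U\;:\;q(s\gamma)=q(r\gamma)\}.$$

\begin{definition}
A groupoid $\cG$ is {\it solid} if $\cG(q)$ is amenable for every diffuse $q$.
\end{definition}

For $\cG=\Gamma\ltimes X$, the Fourier expansion shows that $L(\cG(q))$ is the relative commutant of $q$ in $1_U(L^\infty(X)\rtimes\Gamma)1_U$. Every diffuse subalgebra of $L^\infty(U)$ is generated by a diffuse $q$, so we recover the definition in the introduction. An action on one point is vacuously solid. If $\cG$ is not solid, then after restricting $q$ we can take $\cG(q)$ to be nowhere amenable. The next lemma is immediate from (G2) and (G3).

\begin{lemma}\label{permanence}
Solidity passes to subgroupoids, and from $\cG\ltimes Z$ to $\cG$ when $Z$ is a probability space. If $Y=\bigcup_nU_n$ and every $\cG|_{U_n}$ is solid, then $\cG$ is solid.
\end{lemma}

Let $Y$ and $Z$ be probability spaces and $U\subset Y\times Z$. We say that $q:U\to\T$ {\it factors locally through $Y$} if it agrees with a function of $y$ on a non-null subset of $U$. This is the commutative form of Popa's intertwining relation. We write $E_Y$ for the conditional expectation onto $L^2(Y)$.

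\begin{lemma}\label{local}
Let $q:U\to\T$, where $U\subset Y\times Z$ is non-null.
\begin{enumerate}
\item If $q$ does not factor locally through $Y$, then there is a sequence of powers $f_j=q^{n_j}$, $n_j\ge1$, such that $\|E_Y(af_j)\|_2\to0$ for every $a\in L^\infty(Y\times Z)$.
\item Let $\cG$ be a groupoid over $Y$ acting on $Z$. Suppose that $q$ is diffuse, that it factors locally through $Y$, and that $(\cG\ltimes Z)(q)$ is nowhere amenable. Then $\cG$ is not solid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For almost every $y$, the distribution of $q(y,\cdot)$ on the section $U_y$ has no atoms. Otherwise a measurable choice of an atom would make $q$ factor locally through $Y$. Wiener's lemma and dominated convergence give
$$\frac1N\sum_{n=1}^N\|E_Y(aq^n)\|_2^2\to0\qquad\text{for every }a\in L^\infty(Y\times Z).$$
Now use a diagonal argument over a countable $\|\cdot\|_2$-dense set of functions $a$.

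(2) Suppose that $q(y,z)=q'(y)$ on a non-null set $V\subset U$. Restrict $q'$ to the set of those $y$ for which $V_y$ is non-null. It is diffuse there, because $q$ is. The groupoid $\cG(q')\ltimes Z$ contains $(\cG\ltimes Z)(q)|_V$, so $\cG(q')$ is not amenable.
\end{proof}

\subsection{Spectral gap}
Let $\cS$ be a groupoid over $(U,\mu)$ with a unitary cocycle on a separable Hilbert space $\cH$. A uniformly bounded sequence of maps $\xi_n:U\to\cH$ is {\it almost invariant} if $\|\gamma\xi_n(s\gamma)-\xi_n(r\gamma)\|\to0$ in measure on $\cS$. We say that $\cS$ {\it has a gap on $\cH$} if every such sequence satisfies $\int_U\|\xi_n\|^2d\mu\to0$.

\begin{lemma}\label{gap}
Let $\cS$ be a nowhere amenable groupoid over $(U,\mu)$.
\begin{enumerate}
\item If $\cS$ acts on a countable set $I$ and every $\cS_i=\{\gamma\in\cS:\gamma i=i\}$ is amenable, then $\cS$ has a gap on $\ell^2(I)$.
\item If $\cS\subset\Gamma\ltimes X$, then $\cS$ has a gap on every tempered representation $(\pi,\cH)$ of $\Gamma$.
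\end{enumerate}
\end{lemma}

\begin{proof}
We start with a claim, in the setting of (1).

{\bf Claim.} Let $m$ be a positive functional on $L^\infty(U\times I)$ which is dominated by a multiple of $\mu$ on $L^\infty(U)$. If $m$ is invariant under a family of elements of $[\cS]$ covering $\cS$, then $m=0$.

The restriction of $\cS\ltimes I$ to $U\times\{i\}$ is $\cS_i$. Thus $N=L(\cS\ltimes I)$ is amenable by (G3). It contains $P=L(\cS)$, and the canonical expectation $E:N\to L^\infty(U\times I)$ extends the one from $P$ onto $L^\infty(U)$. Put $\Phi=m\circ E$ and let $\tau$ be the trace of $P$. Then $\Phi|_P=\tau(h\,\cdot)$ for a bounded $\cS$-invariant function $h\ge0$. The centralizer of $\Phi$ contains $L^\infty(U)$ and the unitaries of the given family, which together generate $P$. By Cauchy--Schwarz, $|\Phi(Tx)|$ and $|\Phi(xT)|$ are at most a constant times $\|T\|\|x\|_2$, for $T\in N$ and $x\in P$. Hence $\Phi$ is $P$-central.

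If $m\ne0$, choose $\varepsilon>0$ with $z=1_{\{h\ge\varepsilon\}}\neq0$. The positive functional $\Phi(h^{-1}z\,\cdot)$ on $Nz$ is $Pz$-central and equals $\tau$ on $Pz$. It therefore defines a conditional expectation $Nz\to Pz$. So $Pz$ is amenable, contrary to our assumption on $\cS$. The claim follows.

(1) If $(\xi_n)$ is almost invariant, the claim applies to every weak$^*$ cluster point of the functionals $b\mapsto\int_U\sum_ib(x,i)|\xi_n(x)_i|^2d\mu(x)$. Taking $b=1$ gives the result.

(2) View an almost invariant sequence $(\xi_n)$ in $L^2(X)\otimes\cH$. As $\pi$ is tempered, a limit along any free ultrafilter defines a positive functional
$$\varphi(T)=\lim_n\langle(\mathrm{id}\otimes\pi)(T)\xi_n,\xi_n\rangle\qquad\text{on }\mathbb B(L^2(X))\otimes_{\min}C^*_r(\Gamma).$$
Extend it to a positive functional on $\mathbb B(L^2(X\times\Gamma))$. The elements of $[\cS]$ that use only finitely many elements of $\Gamma$ cover $\cS$. Each of them is implemented by a finite sum $v=\sum_gu_g1_{E_g}\otimes\lambda_g$, and almost invariance gives $\varphi((v-1)^*(v-1))=0$. Thus $\varphi(v^*Tv)=\varphi(T)$ for all $T$. Since $\cS$ acts on $I=\Gamma$ with trivial stabilizers, the claim applies to the restriction of $\varphi$ to $L^\infty(U\times\Gamma)$. Hence $\lim_n\|\xi_n\|_2^2=\varphi(1_U)=0$.
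\end{proof}

\subsection{Coinduced actions of groupoids}\label{setting}
Let $\cG$ be a groupoid over a probability space $(Y,\nu)$, acting on a countable set $I$. Suppose that $\cG\ltimes I$ acts on a probability space $(X_0,\mu_0)$, and denote by $\gamma_i$ the transformation attached to $(\gamma,i)$. Then $\cG$ acts on $(X,\mu)=(X_0,\mu_0)^I$ by
$$(\gamma x)_{\gamma i}=\gamma_ix_i.$$
Definition \ref{def} is the case $\cG=\Gamma$, $I=\Gamma/\Sigma$. For $F\subset I$, let $\cG_F$ be the subgroupoid of arrows that fix every element of $F$. In particular $\cG_\emptyset=\cG$. The groupoid
\begin{equation}\label{iterate}
\cG_F\ltimes X=(\cG_F\ltimes X_0^F)\ltimes X_0^{I\setminus F}
\end{equation}
is again of the same form, with base groupoid $\cG_F\ltimes X_0^F$ and index set $I\setminus F$.

We have $L^2(X)=\bigoplus_FL^2_0(X_0)^{\otimes F}$, where $F$ runs over the finite subsets of $I$. We denote by $\xi_F$ the corresponding components of a vector $\xi$ in $L^2(X)$, or in its tensor product with another Hilbert space. For $D\subset I$, let $E_D$ be the conditional expectation from $L^2(Y\times X)$ onto $L^2(Y\times X_0^D)$. Finally, we let $\cG$ permute the coordinates of $[0,1]^I$ and consider its representation on
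$$\cK=L^2([0,1]^I)\otimes L^2_0(X).$$
Subgroupoids of $\cG\ltimes X$ act on $I$ and on $\cK$ through $\cG$.

\section{Rigidity results for coinduced actions}

We keep the notation of Section \ref{setting}. We first give two sufficient conditions for a gap on $\cK$. The passage to $\ell^2(I)$ in the first one is familiar from generalized Bernoulli actions, compare \cite{KT08}.

\begin{lemma}\label{gapK}
A nowhere amenable subgroupoid $\cS\subset\cG\ltimes X$ has a gap on $\cK$ in each of the following cases.
\begin{enumerate}
\item $\cS_i$ is amenable for every $i\in I$.
\item $\cG=\Gamma$, and $\Gamma\car X$ is a coinduced action satisfying condition {\rm(ii)} of Theorem \ref{B}.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find an equivariant norm preserving map, uniformly continuous on bounded sets, from $\cK$ to a representation on which $\cS$ has a gap. The map need not be linear.

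(1) Send $\xi$ to the vector in $\ell^2(I)$ whose $i$-th entry is $(\sum_{F\ni i}|F|^{-1}\|\xi_F\|^2)^{1/2}$. This map is equivariant and $1$-Lipschitz, and it preserves norms because $\xi_\emptyset=0$. Apply Lemma \ref{gap}(1).

(2) Let $\pi_0$ be the representation of $\Sigma$ on $\cH_0=L^2_0(X_0)$, and suppose that $\pi_0^{\otimes k}$ is tempered. Define positive trace class operators $d_i(\xi)$ on $\cH_0$ by
$$\Tr(d_i(\xi)b)=\sum_{F\ni i}|F|^{-1}\langle b^{(i)}\xi_F,\xi_F\rangle,\qquad b\in\mathbb B(\cH_0),$$
where $b^{(i)}$ is $b$ acting on the $i$-th tensor factor. Then $d_{gi}(g\xi)$ is the conjugate of $d_i(\xi)$ by $\pi_0(c(g,i))$, and
$$\sum_i\Tr d_i(\xi)=\|\xi\|^2,\qquad\sum_i\|d_i(\xi)-d_i(\eta)\|_1\le(\|\xi\|+\|\eta\|)\|\xi-\eta\|.$$
The map $\kappa(d)=d^{\otimes k}/(\Tr d)^{k-1}$, with $\kappa(0)=0$, preserves traces and is $(2k+1)$-Lipschitz for $\|\cdot\|_1$ on positive operators. By the Powers--St{\o}rmer inequality, $\xi\mapsto(\kappa(d_i(\xi))^{1/2})_{i\in I}$ is a map of the required kind, with values in a direct sum of spaces of Hilbert--Schmidt operators. The representation on this sum is $\mathrm{Ind}_\Sigma^\Gamma(\pi_0^{\otimes k}\otimes\bar\pi_0^{\otimes k})$, which is tempered. Apply Lemma \ref{gap}(2).
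\end{proof}

\begin{theorem}\label{rigid}
Let $q$ be a diffuse function on $U\subset Y\times X$. Suppose that $\cS=(\cG\ltimes X)(q)$ is nowhere amenable and has a gap on $\cK$.

Then $\cG_F\ltimes X_0^F$ is not solid for some finite, possibly empty, set $F\subset I$.
\end{theorem}

\begin{proof}
Put $\cF=\{q^n:n\ge1\}$. These functions are $\cS$-invariant and have modulus $1_U$. Let $\gamma,x,x'$ be independent with laws $\tilde\nu,\mu,\mu$. For $J\subset I$, denote by $x^J$ the point that equals $x'$ on $J$ and $x$ outside $J$.

Let $J_n\subset I$ be random sets such that $(\gamma,J_n)$ is independent of $(x,x')$ and $\mathbb P(i\in J_n)\to0$ for each $i$. Then
\begin{equation}\label{continuity}
\mathbb P\big((\gamma,x)\in E,\ (\gamma,x^{J_n})\notin E\big)\to0\qquad\text{for every }E\subset\cG\times X.
\end{equation}
Indeed, this is clear if $E$ depends on finitely many coordinates of $x$. The general case follows by approximation, because $(\gamma,x^{J_n})$ and $(\gamma,x)$ have the same law.

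{\bf Claim 1.} $\sup_{f\in\cF}\sum_{|F|>d}\|f_F\|_2^2\to0$ as $d\to\infty$.

For $t\in(0,1)$ and $u\in[0,1]^I$, put $J=\{i:u_i<t\}$. For $f\in\cF$, define $\xi_{t,f}:Y\times X\to\cK$ by
$$\xi_{t,f}(y,x)(u,x')=f(y,x^J)-(E_{I\setminus J}f)(y,x).$$
This is the orthogonal projection onto $\cK$ of the function $(u,x')\mapsto f(y,x^J)$, so it has norm at most $1$. Moreover,
\begin{align*}
\|\gamma\xi_{t,f}(s\gamma,x)-\xi_{t,f}(r\gamma,\gamma x)\|^2
&\le\mathbb E_{u,x'}|f(s\gamma,x^J)-f(r\gamma,\gamma(x^J))|^2\\
&\le4\,\mathbb P_{u,x'}\big((\gamma,x^J)\notin\cS\big).
\end{align*}
By \eqref{continuity}, the restrictions of $\xi_{t_n,f_n}$ to $U$ are almost invariant under $\cS$ whenever $t_n\to0$ and $f_n\in\cF$. The gap gives $\sup_f\int_U\|\xi_{t,f}\|^2\to0$ as $t\to0$. The integral over the complement of $U$ is at most $\mathbb P((s\gamma,x)\notin U,\ (s\gamma,x^J)\in U)$, which also tends to zero by \eqref{continuity}. The claim now follows from the identity
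$$\int_{Y\times X}\|\xi_{t,f}\|^2=\mathbb E_u\|f-E_{I\setminus J}f\|_2^2=\sum_F\big(1-(1-t)^{|F|}\big)\|f_F\|_2^2.$$

{\bf Claim 2.} $\inf_D\sup_{f\in\cF}\|f-E_Df\|_2=0$, where $D$ runs over the finite subsets of $I$.

Choose finite sets $D_0\subset D_1\subset\cdots$ with union $I$, growing so fast that
\begin{equation}\label{annuli}
\tilde\nu\{\gamma:D_{k-1}\subset\gamma^{-1}D_k\subset D_{k+1}\}\to1.
\end{equation}
Put $R_k=D_{k+1}\setminus D_{k-1}$ and $\Inf_k(f)=\sum_{F\cap R_k\ne\emptyset}\|f_F\|_2^2$. Each $i$ belongs to at most two of the sets $R_k$. Hence, for all $d,L\ge1$,
$$\frac1L\sum_{k=L}^{2L-1}\Inf_k(f)\le\frac{2d}L+\sum_{|F|>d}\|f_F\|_2^2.$$
Let $(f_L)$ be any sequence in $\cF$. By Claim 1 we can choose $k=k(L)\in[L,2L)$ with $\Inf_k(f_L)\to0$. Define $\eta_L:Y\times X\to L^2_0(X)\subset\cK$ by
$$\eta_L(y,x)(x')=f_L(y,x^{I\setminus D_k})-(E_{D_k}f_L)(y,x).$$
With $J_L=I\setminus\gamma^{-1}D_k$, the norm $\|\gamma\eta_L(s\gamma,x)-\eta_L(r\gamma,\gamma x)\|$ is at most
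\begin{multline*}
\|f_L(s\gamma,x^{I\setminus D_k})-f_L(s\gamma,x^{J_L})\|_{L^2(dx')}\\
+\|f_L(s\gamma,x^{J_L})-f_L(r\gamma,\gamma(x^{J_L}))\|_{L^2(dx')}.
\end{multline*}
The second term tends to zero in measure on $\cS$, by \eqref{continuity}. For $\gamma$ in the set \eqref{annuli}, the points $x^{I\setminus D_k}$ and $x^{J_L}$ agree outside $D_k\triangle\gamma^{-1}D_k\subset R_k$ and are independent on it. Since $s_*\tilde\nu=\nu$, the square of the first term has integral at most $2\Inf_k(f_L)+o(1)$. So $(\eta_L|_U)$ is almost invariant, and $\int_U\|\eta_L\|^2\to0$. The complement of $U$ is treated as in Claim 1. Thus
$$\|f_L-E_{D_{2L}}f_L\|_2^2\le\|f_L-E_{D_k}f_L\|_2^2=\int_{Y\times X}\|\eta_L\|^2\to0.$$
As $(f_L)$ was arbitrary, Claim 2 follows.

By Claim 2 and Lemma \ref{local}(1), $q$ factors locally through $Y\times X_0^F$ for some finite $F$. Choose $F$ of minimal cardinality, and a non-null $V\subset U$ on which $q(y,x)=q'(y,x_F)$.

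{\bf Claim 3.} $\gamma F=F$ for almost every $(\gamma,x)\in\cS|_V$.

Otherwise, there are $\psi\in[\cG]$, a set $F'\ne F$ with $|F'|=|F|$, and a non-null $V_1\subset V$ on which $(\psi(y),x)\in\cS|_V$ and $\psi(y)F'=F$. On $V_1$ we have
$$q(y,x)=q'(y,x_F)=q'\big(r\psi(y),(\psi(y)x)_F\big),$$
and the last expression has the form $q''(y,x_{F'})$. Conditionally on $w=(y,x_{F\cap F'})$, the functions $q'$ and $q''$ are independent. So almost everywhere on $\{q'=q''\}$, their common value is an atom of the conditional law of $q''$. These atoms can be enumerated by countably many measurable functions of $w$. One of them agrees with $q$ on a non-null subset of $V_1$. This contradicts the minimality of $F$ and proves Claim 3.

We obtain a homomorphism $\cS|_V\to\mathrm{Sym}(F)$ with kernel $(\cG_F\ltimes X)(q|_V)$. As $\mathrm{Sym}(F)$ is finite, the kernel is nowhere amenable. By \eqref{iterate} and Lemma \ref{local}(2), $\cG_F\ltimes X_0^F$ is not solid.
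\end{proof}

We can now prove the groupoid form of our criterion.

\begin{theorem}\label{general}
In the setting of Section \ref{setting}, the following hold.
\begin{enumerate}
\item $\cG\ltimes X$ is solid if and only if $\cG$ is solid and $\cG_i\ltimes X$ is solid for every $i\in I$.
\item Suppose that every infinite subset of $I$ contains a finite set $F$ with $\cG_F$ amenable. Then $\cG\ltimes X$ is solid if and only if $\cG_F\ltimes X_0^F$ is solid for every finite, possibly empty, $F\subset I$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts the conditions are necessary by Lemma \ref{permanence}.

(1) Assume the conditions, and suppose that $\cS=(\cG\ltimes X)(q)$ is nowhere amenable for a diffuse $q$. Each $\cS_i=(\cG_i\ltimes X)(q)$ is amenable, so $\cS$ has a gap on $\cK$ by Lemma \ref{gapK}(1). Theorem \ref{rigid} gives a finite $F$ for which $\cG_F\ltimes X_0^F$ is not solid. If $F=\emptyset$, this groupoid is $\cG$. If $i\in F$, then $\cG_i\ltimes X$ is not solid by Lemma \ref{permanence}. Both cases are excluded.

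(2) Assume the conditions. Apply (1) to \eqref{iterate}: if $F$ is finite and $\cG_F\ltimes X$ is not solid, then $\cG_{F\cup\{i\}}\ltimes X$ is not solid for some $i\notin F$. If $\cG\ltimes X$ were not solid, we would thus get finite sets $\emptyset=F_0\subsetneq F_1\subsetneq\cdots$ such that no $\cG_{F_n}\ltimes X$ is solid. But our hypothesis, applied to $\bigcup_nF_n$, shows that $\cG_{F_n}$ is amenable for large $n$. This is a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{A}, Theorem \ref{B} and Corollary \ref{C}}

\subsection{Proof of Theorem \ref{A}}
Apply Theorem \ref{general}(1) to $\cG=\Gamma$, which is solid as a groupoid over one point. Each action $\Gamma_i\car X$ is conjugate to $\Sigma\car X$, so (1) and (2) are equivalent. Next, apply it to $\cG=\Sigma\ltimes X_0$ and the index set $I\setminus\{\Sigma\}$. The stabilizer of $g\Sigma$ is $(\Sigma\cap g\Sigma g^{-1})\ltimes X_0$, so (2) and (3) are equivalent.\qed

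\subsection{Proof of Theorem \ref{B}}
Under (i), this is Theorem \ref{general}(2) for $\cG=\Gamma$. Assume (ii). The condition is necessary by Lemma \ref{permanence}. If $\Gamma\car X$ is not solid, choose a diffuse $q$ with $(\Gamma\ltimes X)(q)$ nowhere amenable. Lemma \ref{gapK}(2) and Theorem \ref{rigid} give a finite $F$ such that $\Gamma_F\car X_0^F$ is not solid. This $F$ cannot be empty.\qed

\subsection{Proof of Corollary \ref{C}}
We need a relative version of Ozawa's theorem \cite{Oz08}. It uses the same ingredient, the amenability of the action on the projective line, and we include a direct proof.

\begin{lemma}\label{torus}
Let $H<SL_2(\Z)$. If $H\car Y$ is a solid p.m.p. action, then so is the diagonal action $H\car Y\times\T^2$.
\end{lemma}

\begin{proof}
Suppose that $q$ is diffuse on $U\subset Y\times\T^2$ and $\cS=(H\ltimes(Y\times\T^2))(q)$ is nowhere amenable. By the two parts of Lemma \ref{local}, there are powers $f_j$ of $q$ such that, for each $\chi\in\widehat{\T^2}=\Z^2$, the $\chi$-th Fourier coefficient of $f_j$ tends to zero in $L^2(Y)$.

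Let $H$ act on $\Pi=\mathbb P^1(\mathbb R)$ through its dual action on $\Z^2$. For $b\in C(\Pi)$, let $M_b$ be the operator on $L^2(Y\times\T^2)$ that multiplies the $\chi$-th coefficient by $b([\chi])$ if $\chi\ne0$, and by zero if $\chi=0$. Let $\Phi(b)$ be the weak limit in $L^2$ of $\bar f_jM_bf_j$ along a fixed free ultrafilter. For fixed $\chi_0$, we have $b([\chi+\chi_0])-b([\chi])\to0$ as $\chi\to\infty$. Hence $\|[M_b,a]f_j\|_2\to0$ for every trigonometric polynomial $a$ with coefficients in $L^\infty(Y)$, and so
$$\int|a|^2\Phi(b)=\lim_j\langle M_b(af_j),af_j\rangle.$$
Since $|f_j|\le1$, this identity extends to all $a\in L^\infty(Y\times\T^2)$ by bounded approximation in $L^2$.

Taking $a=1_E$, we see that $\Phi$ is positive and $\Phi(1)=1_U$. So $\Phi(b)(x)=\int b\,dm_x$ for probability measures $m_x$ on $\Pi$, $x\in U$. If $\{g\}\times E\subset\cS$, then $u_g(1_Ef_j)=1_{gE}f_j$. Together with $u_gM_bu_g^*=M_{g\cdot b}$, this gives $m_{gx}=gm_x$ for almost every $(g,x)\in\cS$.

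The action $H\car\Pi$ is topologically amenable \cite[Section 5.4]{BO08}. That is, there are continuous maps $\zeta_n:\Pi\to\mathrm{Prob}(H)$ with $\sup_z\|g\zeta_n(z)-\zeta_n(gz)\|_1\to0$ for all $g$. The unit vectors $\xi_n(x)=(\int\zeta_n\,dm_x)^{1/2}\in\ell^2(H)$ then form an almost invariant sequence, contradicting Lemma \ref{gap}(2).
\end{proof}

We now prove Corollary \ref{C}. The representation of $\Sigma$ on $L^2_0(\T^2)=\ell^2(\Z^2\setminus\{0\})$ is tempered, because the stabilizers are cyclic. The group $\Gamma_F$ acts on each coordinate of $(\T^2)^F$ through an embedding into $SL_2(\Z)$. Adding one coordinate at a time, Lemma \ref{torus} shows that $\Gamma_F\car(\T^2)^F$ is solid for every finite $F$. So the coinduced action is solid by Theorem \ref{B}.

Finally, coinducing a free action on a non-atomic space always gives a free action. Indeed, for $g\in\Sigma\setminus\{e\}$ the equation $gx=x$ forces $gx_\Sigma=x_\Sigma$, and for $g\notin\Sigma$ it determines $x_{g\Sigma}$ from the independent coordinate $x_\Sigma$. Both events are null.\qed

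\section{Proof of Theorem \ref{D}}

Let $\Lambda\cong\mathbb F_2$ be the subgroup of $SL_2(\Z)$ freely generated by
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Fix primes $5\le p_1<p_2<\cdots$ with $\log p_{n+1}/\log p_n\to\infty$, and put
$$G_n=SL_2(\Z/p_n\Z),\qquad K=\prod_nG_n,\qquad P=\prod_n\mathbb P^1(\Z/p_n\Z).$$
We give $K$ and $P$ the products of the uniform measures. The group $\Lambda$ embeds in $K$, so it acts on $K$ by left translation and on $P$. The finite quotients $K_n=G_1\times\dots\times G_n$ satisfy
\begin{equation}\label{sparse}
|K_{n-1}|=p_n^{o(1)}.
\end{equation}
By a {\it twisted $d$-th power} of an action $\Lambda\car B$ we mean an action $H\car B^d$ of the form
$$h(z_1,\dots,z_d)=(\theta_1(h)z_1,\dots,\theta_d(h)z_d),$$
where $H$ is a group and $\theta_1,\dots,\theta_d:H\to\Lambda$ are injective homomorphisms.

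The diagonal action $\Lambda\car K\times P$ is not solid, since it preserves the map $(x,z)\mapsto x^{-1}z$. In contrast, we will prove the following.

\begin{proposition}\label{profinite}
The action $\Lambda\car K$ is solid, and so is every twisted square of $\Lambda\car P$.
\end{proposition}

\subsection{Expansion in finite quotients}
In this subsection $d\in\{1,2\}$ and $G=SL_2(\Z/p\Z)^d$. The next statement is a special case of \cite[Theorem 3]{Va10}. The structural hypotheses of that theorem are verified there for the groups $SL_2$ over square-free quotients of rings of integers, which include our groups $G$.

\begin{theorem}[\cite{Va10}]\label{varju}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large primes $p$. Let $m$ be a probability measure on $G$ with $\|m\|_2>|G|^{-1/2+\varepsilon}$ and $m(gL)<[G:L]^{-\varepsilon}$ for all $g\in G$ and all proper subgroups $L<G$. Then $\|m*m\|_2\le\|m\|_2^{1+\delta}$.
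\end{theorem}

We use it through the following standard consequence, obtained as in \cite{BG08}.

\begin{lemma}\label{BG}
For every $\beta>0$ there is $\delta>0$ such that the following holds for all large primes $p$. Let $m$ be a positive measure on $G$ of mass at most $1$, with $m(gL)\le p^{-\beta}$ for all $g\in G$ and all proper subgroups $L<G$. Then $\|\pi(m)\|\le p^{-\delta}$ for every unitary representation $\pi$ of $G$ without non-zero invariant vectors.
\end{lemma}

\begin{proof}
There is nothing to prove if $m(G)\le p^{-\beta/2}$. Otherwise we normalize $m$ to a probability measure, which gives mass at most $p^{-\beta/2}$ to all cosets of proper subgroups. Let $\check m(g)=m(g^{-1})$. The measures $m_0=m*\check m$ and $m_{j+1}=m_j*m_j$ inherit the bound on cosets. In particular $\|m_0\|_2\le p^{-\beta/4}$.

Put $\varepsilon=\min(\beta/13,1/24)$ and note that $|G|<p^6$. Iterating Theorem \ref{varju}, we get $\|m_j\|_2\le|G|^{-1/2+\varepsilon}$ for some $j$ bounded in terms of $\beta$. We may assume that $\pi$ is irreducible. Then $\dim\pi\ge(p-1)/2$ by Frobenius' bound, and the Plancherel formula gives
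$$\tfrac{p-1}2\,\|\pi(m)\|^{2^{j+2}}=\tfrac{p-1}2\,\|\pi(m_j)\|^2\le|G|\,\|m_j\|_2^2\le p^{1/2}.$$
The lemma follows.
\end{proof}

Now fix $\theta=(\theta_1,\dots,\theta_d):H\to\Lambda^d$ with every $\theta_j$ injective. Let $\cE$ be the family consisting of the cyclic subgroups of $H$ and, when $d=2$, of the subgroups
$$H_k=\{h\in H:\theta_2(h)=k\theta_1(h)k^{-1}\},\qquad k\in GL_2(\mathbb Q).$$
This family is closed under conjugation in $H$.

\begin{lemma}\label{lift}
Let $S\subset H$ be a finite symmetric set containing $e$. There is $c>0$ with the following property. If $p$ is large, $\ell\le c\log p$, $g\in G$ and $L<G$ is a proper subgroup, then
$$\{h\in S^\ell:\theta(h)\bmod p\in gL\}$$
is covered by at most $120$ left cosets of members of $\cE$.
\end{lemma}

\begin{proof}
By Dickson's classification, a proper subgroup of $SL_2(\Z/p\Z)$ is metabelian or has order at most $120$. If $d=2$ and $L$ projects onto both factors, then Goursat's lemma and the equality $\mathrm{Aut}(PSL_2(\Z/p\Z))=PGL_2(\Z/p\Z)$ show that $L\subset\{(x,\pm kxk^{-1})\}$ for some $k\in GL_2(\Z/p\Z)$. So $L$ has a subgroup $L'$ of index at most $120$ such that either
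\begin{enumerate}
\item[(a)] the projection of $L'$ to some factor is metabelian, or
\item[(b)] $d=2$ and $L'\subset\{(x,kxk^{-1})\}$ for some $k\in GL_2(\Z/p\Z)$.
\end{enumerate}
It suffices to show that $A=\{h\in S^{2\ell}:\theta(h)\bmod p\in L'\}$ lies in a member of $\cE$. Choose $c$ so that all entries of the matrices $\theta_j(h)$, $h\in S^{32\ell}$, have absolute value at most $p^{1/5}$.

In case (a), let $h,h'\in A$ and $w=[[h,h'],[h,h'^{-1}]]\in S^{32\ell}$. For some $j$ the matrix $\theta_j(w)$ is the identity modulo $p$, and hence $w=e$. Two non-commuting elements of the free group $H$ generate a free group of rank two, in which $w\ne e$. So the elements of $A$ commute, and they generate a cyclic group.

In case (b), the linear system $M\theta_1(h)=\theta_2(h)M$, $h\in A$, in the four entries of $M$, has a non-zero solution modulo $p$. Its $4\times4$ minors are divisible by $p$ and are $O(p^{4/5})$, so they vanish. Thus there is a non-zero rational solution $M$. If $M$ is invertible, then $A\subset H_M$. If not, $\theta_1(A)$ preserves the line $\ker M$. The stabilizer of a line in $\Lambda$ is solvable and free, hence cyclic.
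\end{proof}

\subsection{Two solid profinite actions}
We keep $d$, $\theta$ and $\cE$, and consider the free action $H\car(K^d,\mu)$ defined by $\theta$.

\begin{lemma}\label{walk}
Let $q$ be a diffuse function on $U\subset K^d$ and put $\cS=(H\ltimes K^d)(q)$. If $\cS\cap(E\ltimes K^d)$ is amenable for every $E\in\cE$, then $\cS$ is amenable.
\end{lemma}

\begin{proof}
Suppose that the equivalence relation $\cS$ is not amenable. Then, for some finite symmetric set $S\subset H$ containing $e$, the graph with edges $(x,hx)\in\cS$, $h\in S\setminus\{e\}$, is not hyperfinite. Kaimanovich's theorem (\cite{Ka97}, see also \cite[Proposition 2.2]{El12}) says that such a graph has a measurable subgraph, on a non-null set of vertices $V$, whose components have positive isoperimetric constants. After discarding some components, these constants are bounded away from zero.

Consider the random walk on $V$ that crosses each incident edge of this subgraph with probability $1/(2|S|)$, and otherwise stays in place. Its Markov operator is self-adjoint and has the form
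$$T=\sum_{h\in S}a_hu_h,\qquad a_h\ge0,\qquad\sum_ha_h=1_V.$$
By Cheeger's inequality there is $\rho\in(0,1)$ such that the transition matrix has norm at most $\rho$ on $\ell^2$ of almost every $\cS$-class.

{\bf Claim 1.} For every $E\in\cE$, the operator $T^E=\sum_ha_hu_h\otimes\lambda_{H/E}(h)$ on $L^2(K^d\times H/E)$ has norm at most $\rho$.

Since $\cE$ is closed under conjugation, $\cS$ acts on $H/E$ with amenable stabilizers. By (G3) and (G1), the measure preserving equivalence relation $\cS\ltimes H/E$ is an increasing union of finite ones. Each of its classes maps bijectively onto an $\cS$-class, and $T^E$ is given by the lift of the transition matrix. Truncate this non-negative kernel to a finite subrelation. The resulting operator is a direct integral of compressions of the transition matrix, so it has norm at most $\rho$. Claim 1 follows by monotone convergence.

Let $a_h^{(m)}$ be the conditional expectation of $a_h$ onto the functions on $K_m^d$, and put $T_m=\sum_ha_h^{(m)}u_h$. This operator is self-adjoint. For $n>m$ it preserves
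$$\cH_n=L^2(K_n^d)\ominus L^2(K_{n-1}^d)=L^2(K_{n-1}^d)\otimes L^2_0(G_n^d).$$

{\bf Claim 2.} There are $\kappa<1$ and $n_0$, both independent of $m$, such that $\|T_m|_{\cH_n}\|\le\kappa$ for all $n>\max(m,n_0)$.

Take $c$ from Lemma \ref{lift} and put $\ell=\lfloor c\log p_n\rfloor$. Write $T_m^\ell=\sum_{h\in S^\ell}b_hu_h$, where the $b_h$ are non-negative functions on $K_m^d$ with $\sum_hb_h\le1$. Let $\pi$ be the representation of $H$ on $L^2_0(G_n^d)$. On $\cH_n$, the operator $T_m^\ell$ is a matrix indexed by $x,x'\in K_{n-1}^d$, with entries $\pi(\sigma_{x,x'})$, where
$$\sigma_{x,x'}=\sum_{h:\,hx'=x}b_h(x)\delta_h.$$
Let $\bar x,\bar x'$ be the images of $x,x'$ in $K_m^d$. For $E\in\cE$ and $h_0\in H$, we have
$$\sigma_{x,x'}(h_0E)\le\sum_{h\in h_0E:\,h\bar x'=\bar x}b_h(\bar x)\le\rho^\ell.$$
Indeed, the middle term is a matrix entry of the $\ell$-th power of the compression of $T^E$ to $L^2(K_m^d\times H/E)$, so Claim 1 applies.

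Put $\beta=\frac c2\log(1/\rho)$. By Lemma \ref{lift}, for large $n$ the image of $\sigma_{x,x'}$ in $G_n^d$ gives mass at most $120\rho^\ell\le p_n^{-\beta}$ to every coset of a proper subgroup. Lemma \ref{BG} and \eqref{sparse} now give
$$\|T_m|_{\cH_n}\|^\ell=\|T_m^\ell|_{\cH_n}\|\le|K_{n-1}|^dp_n^{-\delta}\le p_n^{-\delta/2}$$
for large $n$. Neither $\delta$ nor the threshold for $n$ depends on $m$. This proves Claim 2 with $\kappa=e^{-\delta/(2c)}$.

By Lemma \ref{local}(1), with $Y$ a point, some sequence $f_j=1_Vq^{n_j}$ tends weakly to zero. As $q$ is $\cS$-invariant, we have $Tf_j=f_j$. The spaces $L^2(K_n^d)$ are finite dimensional, so Claim 2 gives $\limsup_j|\langle T_mf_j,f_j\rangle|\le\kappa\mu(V)$ for every $m$. Since $|f_j|\le1$, it follows that
$$\mu(V)=\langle Tf_j,f_j\rangle\le\kappa\mu(V)+\sum_{h\in S}\|a_h-a_h^{(m)}\|_1.$$
Letting $m\to\infty$, we reach a contradiction.
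\end{proof}

\begin{proof}[Proof of Proposition \ref{profinite}]
For $d=1$ all members of $\cE$ are cyclic. So Lemma \ref{walk} shows that $\Lambda\car K$ is solid.

Consider a twisted square $H\car P^2$. We first show that $H_k\car P^2$ is solid for every $k\in GL_2(\mathbb Q)$. For all large $n$, the matrix $k$ has an invertible reduction modulo $p_n$. As $\sum_n1/p_n<\infty$, the Borel--Cantelli lemma shows that $P^2$ is covered by the countably many sets
$$U_{m,w}=\{(z,z'):(z_n,z_n')_{n\le m}=w\text{ and }z_n'\ne kz_n\text{ for all }n>m\},$$
with $m$ large. Let $H'$ be the stabilizer of $w$ in $H_k$. The restriction of $H_k\ltimes P^2$ to $U_{m,w}$ is $H'\ltimes U_{m,w}$. In the coordinates $(z_n,k^{-1}z_n')_{n>m}$, the group $H'$ acts through $\theta_1$ on sequences of pairs of distinct points. Since $G_n$ is $2$-transitive on the projective line, this action is a quotient of $\theta_1(H')\car K$, and hence is solid. By Lemma \ref{permanence}, $H_k\car P^2$ is solid.

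Now let $q$ be diffuse on a subset of $P^2$, and let $\tilde q$ be its pullback under an orbit map $K^2\to P^2$. For $E\in\cE$, we have shown that $(E\ltimes P^2)(q)$ is amenable. By (G2), so is $(E\ltimes K^2)(\tilde q)$. Lemma \ref{walk} shows that $(H\ltimes K^2)(\tilde q)$ is amenable. By (G2) again, so is $(H\ltimes P^2)(q)$.
\end{proof}

\begin{remark}\label{ergodic}
The group $\Lambda$ maps onto $SL_2(\Z/N\Z)$ for every odd $N$, so the free solid action $\Lambda\car K$ is ergodic. Its diagonal square preserves the map $(x,x')\mapsto x^{-1}x'$ and is therefore not solid. This square is the restriction to $\Lambda$ of the action coinduced from $\Lambda\car K$ to $\Lambda\times\Z/2\Z$.
\end{remark}

\subsection{Coinduction along percolation clusters}
Suppose that $\Lambda$ is embedded in a countable group $\Sigma$. Let $\Lambda\car B$ be a p.m.p. action and let $t\in(0,1)$. Consider the graph on $\Sigma$ with edge set $\Sigma\times\{a,b\}$, where $(v,\lambda)$ joins $v$ to $v\lambda$. Its components are $4$-regular trees, and $\Sigma$ acts freely on its edges. Let $\Omega$ be the space of configurations in which the edges are open independently with probability $t$. Then $\Sigma\car\Omega$ is a Bernoulli action, and in particular it is free.

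Almost every $\omega\in\Omega$ has infinitely many open clusters, counting the finite ones. Fix an enumeration of $\Sigma$ that starts with $e$. List the clusters as $C_1(\omega),C_2(\omega),\dots$ in the order of their first elements $v_1(\omega)=e,v_2(\omega),\dots$. For $\gamma=(g,\omega)\in\cG=\Sigma\ltimes\Omega$ and $i\in\mathbb N$, define $\gamma i\in\mathbb N$ and $\gamma_i\in\Lambda$ by
$$gC_i(\omega)=C_{\gamma i}(g\omega),\qquad\gamma_i=v_{\gamma i}(g\omega)^{-1}g\,v_i(\omega).$$
These data are as in Section \ref{setting}, with $X_0=B$. They define a free p.m.p. action of $\Sigma$ on
$$W_t(B)=\Omega\times B^{\mathbb N}.$$
If $\lambda\in\Lambda$ and $\lambda^{-1}\in C_1(\omega)$, then $\gamma=(\lambda,\omega)$ fixes the index $1$ and $\gamma_1=\lambda$. In this case,
\begin{equation}\label{transport}
(\gamma x)_1=\lambda x_1.
\end{equation}

\begin{lemma}\label{percolation}
Let $d\ge1$. If $3t^{d+1}<1$ and every twisted $d$-th power of $\Lambda\car B$ is solid, then $\Sigma\car W_t(B)$ is solid.
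\end{lemma}

\begin{proof}
We check the conditions of Theorem \ref{general}(2). Let $F\subset\mathbb N$ be finite. The space $\Omega$ is the countable union of the sets
$$\Omega_v=\{\omega:v_i(\omega)=v_i\text{ for all }i\in F\},\qquad v\in\Sigma^F.$$
Fix $v$, put $H=\bigcap_{i\in F}v_i\Lambda v_i^{-1}$ (with $H=\Sigma$ if $F=\emptyset$), and define $\theta_i:H\to\Lambda$ by $\theta_i(g)=v_i^{-1}gv_i$. If $\gamma=(g,\omega)\in\cG_F|_{\Omega_v}$, then $g\in H$ and $\gamma_i=\theta_i(g)$ for $i\in F$.

Suppose first that $|F|=j\ge d+1$. For $\gamma$ as above, the path from $v_i$ to $g^{-1}v_i=v_i\theta_i(g)^{-1}$ is open in $\omega$, for each $i\in F$. These paths lie in different clusters, so they are disjoint. For a given $g$, this event has probability at most $t^{\sum_i|\theta_i(g)|}$, where $|\cdot|$ is the word length in $\Lambda$. By the inequality of arithmetic and geometric means,
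$$\sum_{g\in H}t^{\sum_i|\theta_i(g)|}\le\frac1j\sum_{i\in F}\sum_{g\in H}t^{j|\theta_i(g)|}\le\sum_{\lambda\in\Lambda}t^{j|\lambda|}<\infty,$$
because $3t^j<1$. So almost every $\omega$ is the source of only finitely many arrows of $\cG_F|_{\Omega_v}$. By (G3), $\cG_F$ is amenable. In particular $\cG_F\ltimes B^F$ is solid.

Suppose now that $|F|\le d$. The action $H\car B^F$ is an action on a point or a quotient of a twisted $d$-th power, so it is solid. Apply Theorem \ref{general}(1) to $H\ltimes B^F$, with the set of edges as index set. The stabilizers are trivial, so $H\car B^F\times\Omega$ is solid. Its groupoid contains the restriction of $\cG_F\ltimes B^F$ to $\Omega_v\times B^F$. By Lemma \ref{permanence}, $\cG_F\ltimes B^F$ is solid.
\end{proof}

\subsection{End of the proof of Theorem \ref{D}}
Identify $\Lambda$ with a subgroup of $\Sigma\cap g\Sigma g^{-1}$. We then have two embeddings of $\Lambda$ in $\Sigma$, the inclusion and the map $\lambda\mapsto g^{-1}\lambda g$. Use the first to define $W=W_{5/9}(K)$ and the second to define $W'=W_{2/3}(P)$. The parameters are chosen so that
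$$3\left(\tfrac59\right)^2<1,\qquad3\left(\tfrac23\right)^3<1,\qquad3\cdot\tfrac59\cdot\tfrac23>1.$$
By Proposition \ref{profinite} and the first two inequalities, Lemma \ref{percolation} applies to $W$ with $d=1$ and to $W'$ with $d=2$. Hence the action of $\Sigma$ on $X_0=W\sqcup W'$, with mass $1/2$ on each part, is free and solid. The coinduced action $\Gamma\car X$ is free, as noted at the end of Section 4.

Choose $\phi(g\Sigma)=g$ in Definition \ref{def}; different choices of representatives give conjugate actions. An element $\lambda\in\Lambda$ then acts on the coordinates $(x_\Sigma,x_{g\Sigma})$ by $(\lambda,g^{-1}\lambda g)$. By Lemma \ref{permanence}, it suffices to show that the resulting action $\Lambda\car W\times W'$ is not solid.

Write a point of $W\times W'$ as $w=((\omega,x),(\omega',x'))$. Through the two embeddings, $\omega$ and $\omega'$ induce two independent percolations on the Cayley tree of $\Lambda$, in a $\Lambda$-equivariant way. Let $C(w)$ be the cluster of $e$ for the edges that are open in both, and consider the equivalence relation
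$$\cS=\{(\lambda,w):\lambda^{-1}\in C(w)\}\subset\Lambda\ltimes(W\times W').$$
It carries a treeing whose component at $w$ is isomorphic to $C(w)$. An edge is open in both percolations with probability $10/27>1/3$. So $C(w)$ is a supercritical Galton--Watson tree, and it has infinitely many ends with positive probability. The trees of an amenable treed p.m.p. equivalence relation have at most two ends \cite{Ad90}. Hence $\cS$ is not amenable.

On the other hand, \eqref{transport} shows that an arrow $(\lambda,w)\in\cS$ sends $(x_1,x_1')\in K\times P$ to $(\lambda x_1,\lambda x_1')$. So the map $w\mapsto x_1^{-1}x_1'\in P$ is $\cS$-invariant. Its distribution is the uniform measure on $P$, which has no atoms. Composing it with a Borel injection $P\to\T$, we obtain a diffuse $\cS$-invariant function. Therefore $\Lambda\car W\times W'$ is not solid, and neither is $\Gamma\car X$.

This proves the first assertion. The second one follows from it and from Theorem \ref{A}.\qed

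\end{document}
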